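\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}
\title{Galois equivariant maps between period rings}
\author{Claude}
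\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fontaine, a continuous additive endomorphism of $\mathbf{C}_p$ which commutes with the Galois action is a scalar. We determine what becomes of this theorem with torsion coefficients, in characteristic $p$, and on annuli of the Fargues-Fontaine curve. We show that an equivariant additive endomorphism of $\OO_{\mathbf{C}_p}/p^n$ is a scalar modulo $p^{n-1}$, which is optimal, and that the continuous equivariant additive endomorphisms of $\mathbf{C}_p^\flat$ are the Laurent polynomials in Frobenius. As an application, we prove that a $p$-adic field is determined by its absolute Galois group together with the $\F_p$-representation $\OO_{\overline K}/p$. These results come from a single structure theorem for additive equivariant maps of $\mathrm{A}_{\mathrm{inf}}$-modules, whose proof combines Tate's traces with Artin-Schreier theory.
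\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The period rings of $p$-adic Hodge theory carry a Galois action, a multiplication, and often a Frobenius. If one keeps only the Galois action, what remains is an enormous representation, and one might expect it to have many endomorphisms unrelated to the other two structures. Fontaine discovered that for $\mathbf{C}_p$ this is not so. The purpose of this article is to show that this rigidity is already present modulo $p^n$, and to find its general form over $\mathrm{A}_{\mathrm{inf}}$.

To be precise, let $K$ be a finite extension of $\Q_p$ with residue field $\kappa$ and absolute Galois group $G_K$, and let $C=\mathbf{C}_p$. Fontaine's theorem \cite[Th\'eor\`emes A, A$'$]{Fo03} says that the forgetful functor
\[
\{\B_{\dR}^+\text{-representations of }G_K\text{ of finite length}\}\longrightarrow\{\text{Banach representations of }G_K\}
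\]
is fully faithful. In particular, every continuous additive equivariant map $C\to C$ is multiplication by an element of $K$. This is the starting point of his theory of almost $C$-representations (\cite{Fo03}, \cite{Fo20}), and it is used by Colmez and Nizio{\l} to recover de Rham cohomology from pro-\'etale cohomology (\cite{CN}).

Fontaine's proof goes through Sen's theory of $C$-representations, and so takes place after inverting $p$. This leaves open whether the theorem has an integral form, and what replaces it for the tilt $C^\flat$ or for period rings which are not of finite length over $\B_{\dR}^+$. The statement certainly has to change, because $x\mapsto p^{n-1}x^p$ is an equivariant additive endomorphism of $\OO_C/p^n$ which is not linear. Our first result is that the loss of one power of $p$ in this example is the worst that can happen.

\medskip
\textbf{Theorem A.} \emph{Let $M$ and $N$ be $\OO_C/p^n$-modules with a semilinear action of $G_K$ having open stabilizers, and suppose $N$ is finitely presented. If $f:M\to N$ is additive and $G_K$-equivariant, then $pf$ is $\OO_C$-linear. In particular, an additive equivariant endomorphism of $\OO_C/p^n$ satisfies}
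\[
f(x)\equiv f(1)x \pmod{p^{n-1}}.
\]

As far as we know, no statement of this kind was available, even with $p$ replaced by an unspecified power of $p$ independent of $n$. Letting $n\to\infty$ recovers Fontaine's theorem for $C$-representations.

Next we turn to rings which have a Frobenius $\varphi$. Let $\B$ be the ring of functions on the space $\mathcal{Y}_{(0,\infty)}$ whose quotient by $\varphi^\Z$ is the Fargues-Fontaine curve, and let $\B_I$ be the ring of functions on the annulus attached to an interval $I=[\alpha,\beta]$ (see \S5.3). Write $\End_{G_K}$ for continuous additive equivariant endomorphisms, and $K_0=W(\kappa)[1/p]$.

\medskip
\textbf{Theorem B.} \emph{$(i)$ We have $\End_{G_K}(C^\flat)=\kappa[\varphi,\varphi^{-1}]$ and $\End_{G_K}(\B)=K_0[\varphi,\varphi^{-1}]$.}

\emph{$(ii)$ Suppose $\beta<p\alpha$, so that the annulus embeds in the curve. Then the forgetful functor from finite free $\B_I$-semilinear representations of $G_K$ to Banach representations is fully faithful.}
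\medskip

The rings in $(i)$ are twisted polynomial rings. Thus the Frobenius, and nothing else, is produced by the Galois action.

Our third result is an application to anabelian geometry. An isomorphism $\Phi:G_K\to G_{K'}$ between absolute Galois groups of finite extensions of $\Q_p$ is called \emph{geometric} if it is induced by a field isomorphism $\overline K\to\overline{K}'$ taking $K$ to $K'$. Nongeometric isomorphisms exist, and $G_K$ does not even determine $K$ (\cite{JR79}). Mochizuki \cite{Mo97} proved that $\Phi$ is geometric if it preserves the ramification filtration, and Hoshi \cite{Ho13} proved the same if it preserves Hodge-Tate representations. By the latter criterion, it is enough that $\Phi$ preserve the additive Galois module $\OO_{\overline K}$. We show that its reduction modulo $p$ suffices.

\medskip
\textbf{Theorem C.} \emph{An isomorphism of profinite groups $\Phi:G_K\to G_{K'}$ is geometric if and only if there is a $\Phi$-equivariant isomorphism of $\F_p$-vector spaces $\OO_{\overline K}/p\cong\OO_{\overline K'}/p$.}
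\medskip

All three theorems are deduced from the following one. Let $A=W(\OO_C^\flat)$ be Fontaine's ring $\mathrm{A}_{\mathrm{inf}}$ and let $\m=W(\m^\flat)$, where $\m^\flat$ is the maximal ideal of $\OO_C^\flat$. An additive map $h$ of $A$-modules is \emph{$\varphi^j$-linear} if $h(ax)=\varphi^j(a)h(x)$ for $a\in A$.

\medskip
\textbf{Theorem D.} \emph{Let $M$ and $N$ be $A$-modules killed by an open ideal, with a semilinear action of $G_K$ having open stabilizers, and suppose $N$ is finitely presented. Let $f:M\to N$ be additive and $G_K$-equivariant. Then for all $a,b\in\m$ the map $x\mapsto af(bx)$ is a finite sum $\sum_{j\in\Z}h_j$, where $h_j$ is $\varphi^j$-linear.}

\begin{rem}
1. The elements $a$ and $b$ cannot both be omitted. For instance, the infinite sum $\sum_{j\ge0}\varphi^j$ defines an endomorphism of the maximal ideal of $\OO_C/p$.

2. Nothing is assumed about the size of $M$, but some hypothesis on $N$ is needed: every additive map $M\to\OO_C/p$ factors through an equivariant map from $M$ to a coinduced module. The hypothesis we actually use is weaker than finite presentation, see Definition \ref{def}.
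\end{rem}

Let us describe the proof of Theorem D. The only scalars with which $f$ obviously commutes are the integers, that is, the solutions of $\varphi(y)=y$. Let $\varepsilon\in C^\flat$ be a compatible system of $p$-power roots of unity, and put $u=[\varepsilon^{1/p^n}]$. For $a\in\m$ the divergent series
\[
y=\sum_{j\in\Z}\varphi^{-j}(au)
\]
is a formal solution of the same equation. Using Artin-Schreier theory, we show that $f$ almost commutes with a truncation of $y$, up to a coboundary for the cyclotomic Galois group. We then let $n$ go to infinity. In the limit, $a$ is Galois invariant while the $\varphi^{-j}(u)$ are eigenvectors with distinct eigenvalues. We can therefore take the Fourier coefficient of $u$, and this gives an identity of the shape
\[
af(x)=\sum_j f_j(\varphi^{-j}(a)x),
\]
from which the theorem follows by linear algebra. Almost purity and Tate's traces are needed to see that taking this coefficient loses no information.

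We end by mentioning related work. For period sheaves, where a map is required to be functorial in a perfectoid algebra, morphisms and extensions have been computed by Le Bras and by Ansch\"utz and Le Bras (see \cite{AL}). There functoriality provides power series expansions, and Theorem D can be read as saying that equivariance at the single point $C$ is a substitute for it. The analogy stops at $\mathrm{Hom}$, as we show in \S7. Our use of traces is an instance of the Tate-Sen method (\cite{Ta67}, \cite{CC98}, \cite{BC08}), and our Artin-Schreier construction is modelled on Herr's description of Galois cohomology \cite{He98}. In characteristic $p$, Berger and Rozensztajn \cite{BR22} used Tate's traces to find the perfectoid power series which commute with the cyclotomic action under composition. That result concerns ring homomorphisms. For additive maps the cyclotomic action does not suffice, the traces themselves being counterexamples.

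\subsection{Structure of the article}
In \S2 we collect the facts about truncated Witt vectors and Tate's traces that we need. In \S3 we introduce modules of finite level and prove a nonvanishing result for their cohomology. Theorem D is proved in \S4, which is the core of the article. We deduce Theorems A and B in \S5 and Theorem C in \S6. In \S7 we show that these results have no counterpart for $\mathrm{Ext}^1$.

\subsection{Notations and conventions}
The prime $p$ is arbitrary. Valuations on $C$ and $C^\flat$ are normalized by $\val(p)=1$ and $\val(x)=\val(x^\sharp)$. Witt vectors carry the weak topology, and $\chi$ is the cyclotomic character.

The letter $L$ denotes a finite extension of $K$, and $H_L$ is the kernel of $\chi$ on $G_L$. For $n\gg0$ we let $\gamma_n\in G_L/H_L$ be the element with $\chi(\gamma_n)=1+p^n$. This notation is compatible with enlarging $L$.

Fix $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OO_C^\flat$. For $i\in\Q_p$ and $k\in\Z$ put
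\[
q^i=[\varepsilon^i],\qquad \mu_k=q^{p^k}-1\in\m .
\]
Then $g(q^i)=q^{\chi(g)i}$, $\varphi(\mu_k)=\mu_{k+1}$, and $\mu_k$ divides $\mu_{k+1}$. The element $\xi=\mu_0/\mu_{-1}$ generates the kernel of $\theta:A\to\OO_C$. The ideals $(p^r,\mu_s)$ with $r\geq 1$, $s\ge0$ are Galois stable and form a basis of neighborhoods of $0$ in $A$.

If $f$ is an additive map of $A$-modules and $a,b\in A$, then $afb$ is the map $x\mapsto af(bx)$.

\section{Witt vectors and Tate's traces}

This section contains the preliminaries for \S3 and \S4. We fix $r\ge1$ and $s\ge0$ and write
\[
R=A/p^r=W_r(\OO_C^\flat),\qquad \widetilde R=W_r(C^\flat),\qquad S=R/\mu_s .
\]
Each $\mu_k$ is a unit of $\widetilde R$, and the $\mu_kR$ form a basis of neighborhoods of $0$ in $\widetilde R$. Every element of $\widetilde R/\mu_kR$ has an open stabilizer.

\subsection{Frobenius}

\begin{lem}\label{div}
Let $a\in\m$.

(i) If $z\in\widetilde R$, then $a\varphi^{-j}(z)\in R$ for $j\gg0$.

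(ii) If $c\ge1$, then $\mu_k^c$ divides $a$ in $R$ for $k\ll0$. In particular $\varphi^j(a)\to0$ in $R$ as $j\to\infty$.
\end{lem}

\begin{proof}
By Teichm\"uller expansions, there are nonzero $\varpi,\varpi'\in\m^\flat$ with $a\in[\varpi]R$ and $z\in[\varpi']^{-1}R$. This gives (i). For (ii), take $z=\mu_0^{-c}$.
\end{proof}

An element of an $A$-module is \emph{almost zero} if it is killed by $\m$. For an $R$-module, the lemma shows it is equivalent to ask that for some $c$ it be killed by all the $\mu_k^c$. Hence the quotient of an $R$-module by its almost zero elements has no nonzero almost zero element.

Recall that $1-\varphi$ is surjective on $\widetilde R$ with kernel $\Z/p^r$, since $C^\flat$ is algebraically closed.

\begin{lem}\label{AS}
Let $b\in\widetilde R$, $z=(1-\varphi)b$ and $k\in\Z$.

(i) If $z\in\mu_kR$ then $b\in\Z/p^r+\mu_kR$.

(ii) If $z\in\mu_k^{-1}R$ then $b\in\mu_k^{-1}R$.
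\end{lem}

\begin{proof}
In case (i), the series $\sum_{j\ge0}\varphi^j(z)$ converges in $\mu_kR$ and its sum differs from $b$ by an element fixed by $\varphi$. In case (ii), write $b=\varphi^{-m}(b)-\sum_{j=1}^m\varphi^{-j}(z)$. We have $\varphi^{-j}(z)\in\mu_{k-j}^{-1}R\subset\mu_k^{-1}R$, and $\varphi^{-m}(b)\in\mu_k^{-1}R$ for $m\gg0$ by Lemma \ref{div}.
\end{proof}

The following is a form of the linear independence of the powers of $\varphi$.

\begin{lem}\label{indep}
(i) If $k<l$ then $\mu_l-\mu_k$ is a unit multiple of $\mu_k$.

(ii) Let $M$ be an $A$-module and $P$ an $R$-module. For $|j|\le m$ let $D_j:M\to P$ be additive maps such that $D_j(\mu_kx)=\mu_{k+j}D_j(x)$ for all $k\in\Z$ and $x\in M$. If $\sum_jD_j=0$, then the values of each $D_j$ are almost zero.
\end{lem}

\begin{proof}
We have $\mu_l-\mu_k=q^{p^k}(q^{ep^k}-1)$ with $e=p^{l-k}-1$. The element $(q^{ep^k}-1)/\mu_k$ is congruent to $e$ modulo the maximal ideal of $A$, so it is a unit. This proves (i). For (ii), fix $j$ and $k$, and apply to $\sum_iD_i=0$ the operators $D\mapsto D\circ\mu_k-\mu_{k+i}D$ for all $i\neq j$ with $|i|\le m$. We get $\prod_{i\ne j}(\mu_{k+j}-\mu_{k+i})D_j=0$. By (i), $\mu_{k+m}^{2m}D_j=0$, and $k$ was arbitrary.
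\end{proof}

\subsection{Traces}
Let $\mathbf{A}_L\subset W(C^\flat)^{H_L}$ be the usual coefficient ring of cyclotomic $(\varphi,\Gamma)$-modules. It is a complete discrete valuation ring with uniformizer $p$, it contains $\Z_p[[\mu_0]]$, it is stable under $\varphi$ and $G_L$, and it increases with $L$. Its residue field $\E_L\subset C^\flat$ is a finite extension of $\F_p((\varepsilon-1))$. We use the following standard facts.

\begin{enumerate}
\item The union of the $\E_L$ is dense in $C^\flat$. It is a separable closure of each $\E_L$, with Galois group $H_L$ (\cite{Wi83}, \cite{Fo90}).
\item There is a continuous, $\mathbf{A}_L$-linear and $G_L$-equivariant map $\mathrm{T}_L:W(C^\flat)^{H_L}\to\mathbf{A}_L$ with $\mathrm{T}_L(1)=1$ (\cite[\S III.2]{CC98}, \cite[\S8]{Co08}).
\end{enumerate}

By (1) and induction on $r$, the union of the $\mathbf{A}_L/p^r$ is dense in $\widetilde R$. Put $S_L=R^{H_L}/\mu_s$. Since $\mu_s$ is a nonzerodivisor fixed by $H_L$, the $S_L$ are subrings of $S$, and by density their union is $S$.

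\begin{prop}\label{traces}
(i) Let $L'/L$ be finite Galois and let $k\in\Z$. There is $\alpha\in R^{H_{L'}}$ with $\sum_{h\in H_L/H_{L'}}h(\alpha)=\mu_k$.

(ii) Let $\Lambda\subset S$ be a finitely generated subring. If $L$ is large enough, then $\Lambda\subset S_L$, and for every $k\in\Z$ there is a $\Lambda[\mu_k]$-linear map $\rho:S_L\to S$ such that $\rho(1)=\mu_k$ and $\rho\circ\gamma_n=\rho$ for $n\gg0$.
\end{prop}

\begin{proof}
(i) By (1), the trace from $\widetilde R^{H_{L'}}$ to $\widetilde R^{H_L}$ is nonzero modulo $p$, so there is an element $\alpha_0$ of trace $1$. Take $\alpha=\mu_k\varphi^{-j}(\alpha_0)$ for $j\gg0$, using Lemma \ref{div}.

(ii) For $j\geq 0$ put $R_{L,j}=R\cap\varphi^{-j}(\mathbf{A}_L/p^r)$. These rings increase with $j$. Take $L$ so large that the generators of $\Lambda$ lift to $R_{L,0}$. By continuity and linearity, there is $c\ge0$ with $\mathrm{T}_L(R^{H_L})\subset\mu_c^{-1}R$. Choose $j\ge\max(0,c-k)$ and put $\mathrm{T}=\varphi^{-j}\mathrm{T}_L\varphi^j$. Then $\mu_k,\mu_s\in R_{L,j}$, the map $\mathrm{T}$ is $R_{L,j}$-linear and $G_L$-equivariant, and
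\[
\mathrm{T}(R^{H_L})\subset\mu_k^{-1}R_{L,j}.
\]
So $\mu_k\mathrm{T}$ induces a $\Lambda[\mu_k]$-linear map $\rho:S_L\to S$ with $\rho(1)=\mu_k$.

The graded pieces of $R_{L,j}$ for the filtration by the $p^i\widetilde R$ embed into the ring of integers of $\varphi^{-j}(\E_L)$. Therefore $R_{L,j}$ is a finitely generated $(\Z/p^r)[[\mu_{-j}]]$-module, and the image of $\mu_k^{-1}R_{L,j}$ in $\widetilde R/\mu_sR$ is finite. For $n\gg0$ this image is fixed pointwise by $\gamma_n$, and then $\rho\circ\gamma_n=\rho$.
\end{proof}

\section{Modules of finite level}

In this section we single out the modules which will be allowed as targets, and prove the one property of them that is used later.

\begin{defn}\label{def}
A \emph{smooth module} is a module $N$ over $S=A/(p^r,\mu_s)$, for some $r$ and $s$, with a semilinear action of an open subgroup of $G_K$ in which every element has an open stabilizer. An additive map of smooth modules is \emph{smooth} if it commutes with some open subgroup.

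We say $N$ has \emph{finite level} if $N\cong S\otimes_\Lambda N_0$ for a finitely generated subring $\Lambda\subset S$ and a $\Lambda$-module $N_0$, in such a way that some open subgroup fixing $\Lambda$ acts through the first factor.
\end{defn}

\begin{example}\label{ex}
1. A smooth module which is finitely presented over $S$ has finite level. Indeed, let $\Lambda$ be generated by the entries of a presentation matrix. An open subgroup fixes $\Lambda$ and the generators.

2. More generally, let $D$ be a finitely presented $S$-algebra with a compatible smooth action by ring automorphisms. A finitely presented $D$-module with a smooth semilinear action has finite level. For this, let $\Lambda$ be generated by the coefficients occurring in both presentations.
\end{example}

Tate proved that for $z\in L$, the cocycle $z\log\chi$ is a coboundary in $C$ only if $z=0$. The next proposition is a torsion form of this statement.

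\begin{prop}\label{tate}
Let $N$ be a smooth module of finite level and let $z\in N$. Suppose there is $L$ such that $z\in(\gamma_n-1)N^{H_L}$ for all $n\gg0$. Then $z$ is almost zero.
\end{prop}

\begin{proof}
Write $N=S\otimes_\Lambda N_0$. After enlarging $\Lambda$ and extending scalars in $N_0$, we may assume $z=1\otimes z_0$. The hypothesis is preserved when $L$ is enlarged, so we may assume that $G_L$ fixes $\Lambda$, that it acts through the first factor, and that Proposition \ref{traces}(ii) applies. For $L'\supset L$ put $N_{L'}=S_{L'}\otimes_\Lambda N_0$, so that $N=\varinjlim N_{L'}$. Fix $k\in\Z$.

We claim that $\mu_k$ kills the kernel and the cokernel of $N_L\to N^{H_L}$. For $L'/L$ Galois, take $\alpha$ as in Proposition \ref{traces}(i) and let $t:N_{L'}\to N_L$ be induced by $x\mapsto\sum_hh(\alpha x)$ on the first factor. The composition $N_L\to N_{L'}\to N_L$ is $\mu_k$, which deals with the kernel. If the image $w\in N$ of an element $w'\in N_{L'}$ is fixed by $H_L$, then the image of $t(w')$ is $\sum_hh(\alpha)w=\mu_kw$. This deals with the cokernel.

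Now take $\rho$ as in Proposition \ref{traces}(ii). Choose $n$ so large that $\rho\circ\gamma_n=\rho$, that $\gamma_n$ fixes $\mu_k\in S_L$, and that $z=(\gamma_n-1)w$ with $w\in N^{H_L}$. Lift $\mu_kw$ to $w'\in N_L$. Then $(\gamma_n-1)w'-\mu_k\otimes z_0$ maps to $0$ in $N$, so
\[
(\gamma_n-1)(\mu_kw')=\mu_k^2\otimes z_0\quad\text{in }N_L .
\]
Applying $\rho\otimes1:N_L\to N$ gives $\mu_k^3z=0$. As $k$ was arbitrary, $z$ is almost zero.
\end{proof}

\section{Decomposition of equivariant maps}

This section is devoted to the following result, which contains Theorem D by Example \ref{ex}.

\begin{thm}\label{main}
Let $f:M\to N$ be a smooth additive map of smooth modules, with $N$ of finite level, and let $a,b\in\m$. Then $afb=\sum_jh_j$ for $\varphi^j$-linear maps $h_j:M\to N$, all but finitely many of which are zero. The $h_j$ are unique up to maps with almost zero values.
\end{thm}

The uniqueness is Lemma \ref{indep}. For the existence, we first construct candidates for the $h_j$ with values in a larger module (\S4.1). We then prove an identity relating them to $f$ (\S4.2), and deduce that they are semilinear and almost take values in $N$ (\S4.3). Throughout, $r$ and $s$ are such that $(p^r,\mu_s)$ kills $M$ and $N$.

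\subsection{Fourier coefficients}
Let $M^\infty$ be the group of sequences $(x_n)_n$ in $M$ for which there is a single $L$ with $x_n\in M^{H_L}$ for all $n$, modulo the sequences which are eventually zero. For $k\in\Z$ define an additive operator on $M^\infty$ by
\[
\tau_k\big((x_n)_n\big)=(\gamma_{n+k}x_n)_n .
\]
It does not depend on the choice of $L$. We view $M$ inside $M^\infty$ as the constant sequences. These are fixed by every $\tau_k$, because stabilizers are open.

In the same way we have $N^\infty$ and a ring $S^\infty\supset S$. The groups $M^\infty$ and $N^\infty$ are $S^\infty$-modules on which the $\tau_k$ are semilinear. In particular the $\tau_k$ are $A$-linear. A smooth map $f$ extends termwise to an additive map $M^\infty\to N^\infty$ which commutes with the $\tau_k$. For $j\in\Z$ we have a unit
\[
u_j=(q^{p^{-n-j}})_n\in S^\infty,\qquad\text{with}\qquad\tau_k(u_j)=q^{p^{k-j}}u_j .
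\]

Let $P$ be the quotient of $N^\infty/\sum_k(\tau_k-1)N^\infty$ by its almost zero elements. It is an $S$-module without nonzero almost zero elements. Let $\iota:N\to P$ be the natural map.

\begin{lem}\label{inj}
The kernel of $\iota$ consists of almost zero elements.
\end{lem}

\begin{proof}
For $n\gg0$ the element $\gamma_{n+1}$ is a limit of powers of $\gamma_n$. Since $N^{H_L}$ is discrete, $(\gamma_{n+1}-1)N^{H_L}\subset(\gamma_n-1)N^{H_L}$. Thus the submodules $(\tau_k-1)N^\infty$ are nested, and their sum is their union. If $\iota(z)=0$, then each $\mu_lz$ lies in one of them, so it is almost zero by Proposition \ref{tate}. Hence so is $z$.
\end{proof}

Define $\mathcal{F}:N^\infty\to P$ by sending $w$ to the class of $u_0^{-1}w$. We think of it as the coefficient of $u_0$ in $w$. It is $A$-linear, and since $u_0^{-1}\tau_k(w)=\tau_k(q^{p^k}u_0^{-1}w)$ we have
\begin{equation}\label{eigen}
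\mathcal{F}((\tau_k-1)w)=\mu_k\mathcal{F}(w).
\end{equation}
For a smooth additive map $f:M\to N$ and $j\in\Z$, set
\[
f_j:M\to P,\qquad f_j(x)=\mathcal{F}(f(u_jx)).
\]

\begin{lem}\label{weak}
(i) We have $f_j(\mu_kx)=\mu_{k+j}f_j(x)$ for all $j,k\in\Z$.

(ii) If $z\in N$, then $\mathcal{F}(u_0z)=\iota(z)$, and $\mathcal{F}(u_jz)=0$ for $j\ne0$.
\end{lem}

\begin{proof}
We have $u_j\mu_kx=(\tau_{k+j}-1)(u_jx)$. Since $f$ commutes with $\tau_{k+j}-1$, part (i) follows from \eqref{eigen}. The first assertion of (ii) is clear. For the second, apply (i) to the identity of $N$. It shows that $\mathcal{F}(u_jz)$ is killed by $\mu_{k+j}-\mu_k$ for every $k$. By Lemma \ref{indep}(i) it is almost zero, hence zero.
\end{proof}

\subsection{An Artin-Schreier identity}
Fix an integer $l\le s$, and put $m=s-l\ge0$ and $g=\mu_lf\mu_l$. The map $g$ is smooth, and $g_j=\mu_lf_j\mu_l$. By Lemma \ref{weak},
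\[
g_j(x)=\mu_l\mu_{l+j}f_j(x)=f_j(\mu_{l-j}\mu_lx).
\]
As $\mu_s$ kills $M$ and $P$, it follows that $g_j=0$ for $|j|\ge m$.

\begin{prop}\label{key}
For all $a\in\m$ and $x\in M$ we have
\[
a\,\iota(g(x))=\sum_jg_j(\varphi^{-j}(a)x).
\]
\end{prop}

\begin{proof}
Put $d=\varphi^{-m}(a)/\mu_l\in\widetilde R$. For $n\geq 0$ let
\[
z_n=d\,q^{p^{-n-m}}\in\mu_l^{-1}R,\qquad y_n=\sum_{j\le m}\varphi^{-j}(a)\,q^{p^{-n-j}}\in R .
\]
The series converges by Lemma \ref{div}, and telescopes to give $(1-\varphi)y_n=\mu_lz_n$. Choose $b_n\in\widetilde R$ with $(1-\varphi)b_n=z_n$. By Lemma \ref{AS}(ii), the element $\beta_n=\mu_lb_n$ lies in $R$. So we may define
\[
w_n=\mu_lf(\beta_nx)-\beta_nf(\mu_lx)\in N .
\]

We compute the Galois action on $w_n$. Choose $L$, independent of $n$, such that $G_L$ acts on $M$ and $N$, commutes with $f$, fixes $x$, fixes $d$ modulo $\mu_sR$, and fixes $\mu_l$ modulo $\mu_l\mu_sR$. Suppose that $\sigma\in G_L$ and $e\in R$ satisfy $(\sigma-1)b_n\equiv e$ modulo $\mu_sR$. Then
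\[
(\sigma-1)\beta_n=(\sigma\mu_l-\mu_l)\sigma(b_n)+\mu_l(\sigma-1)b_n\equiv\mu_le\pmod{\mu_sR},
\]
and therefore
\begin{equation}\label{comm}
(\sigma-1)w_n=g(ex)-e\,g(x).
\end{equation}
Since $g$ is additive, the right hand side depends only on $e$ modulo $\Z/p^r$. We apply this in two cases.

If $\sigma\in H_L$, then $(1-\varphi)(\sigma-1)b_n=(\sigma-1)z_n\in\mu_sR$. By Lemma \ref{AS}(i) we can take $e\in\Z/p^r$, so $\sigma$ fixes $w_n$. Hence $w=(w_n)_n$ is an element of $N^\infty$.

If $\chi(\sigma)=1+p^{n+s}$, then $\sigma$ multiplies $q^{p^{-n-m}}$ by $q^{p^{s-m}}=1+\mu_l$. Thus
\[
(1-\varphi)(\sigma-1)b_n=(\sigma-1)z_n\equiv\mu_lz_n=(1-\varphi)y_n\pmod{\mu_sR}.
\]
By Lemma \ref{AS}(i) we can take $e\in y_n+\Z/p^r$. So \eqref{comm} gives
\[
(\tau_s-1)w=g(yx)-y\,g(x),\qquad\text{where }y=\sum_{j\le m}\varphi^{-j}(a)u_j\in S^\infty .
\]
This last sum is finite, because $\varphi^{-j}(a)$ is zero in $S$ for $j\ll0$.

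Now apply $\mathcal{F}$. By \eqref{eigen} the left hand side goes to $\mu_s\mathcal{F}(w)=0$. By definition $\mathcal{F}(g(yx))=\sum_{j\le m}g_j(\varphi^{-j}(a)x)$, and $g_j=0$ for $j>m$. Finally, $\mathcal{F}(y\,g(x))=a\,\iota(g(x))$ by Lemma \ref{weak}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Keep the notation of \S4.2. Take $a=\mu_k$ in Proposition \ref{key}. By Lemma \ref{weak}(i) we get $\mu_k(\iota g-\sum_jg_j)=0$. This holds for all $k$, so
\begin{equation}\label{sum}
\iota g=\sum_jg_j .
\end{equation}

Next, for $a\in A$ consider the maps $D_{j,a}(x)=g_j(\varphi^{-j}(a)x)-ag_j(x)$. They satisfy $D_{j,a}(\mu_kx)=\mu_{k+j}D_{j,a}(x)$. If $a\in\m$, their sum over $j$ is zero by Proposition \ref{key} and \eqref{sum}. By Lemma \ref{indep} their values are almost zero, hence zero. For general $a$ we then have $\mu_kD_{j,a}=D_{j,\mu_ka}=0$ for all $k$, and again $D_{j,a}=0$. Thus $g_j$ is $\varphi^j$-linear.

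By \eqref{sum}, the sum of the $g_j$ is zero in $P/\iota(N)$. A second application of Lemma \ref{indep} shows that $\mu_lg_j$ takes values in $\iota(N)$. By Lemma \ref{inj}, there is an $A$-linear map $\nu:\iota(N)\to N$ with $\nu(\iota(z))=\mu_lz$. The maps $\nu\circ\mu_lg_j:M\to N$ are $\varphi^j$-linear, and their sum is $\mu_l^2g=\mu_l^3f\mu_l$.

Finally, given $a,b\in\m$, Lemma \ref{div} lets us choose $l$ so that $\mu_l^3$ divides $a$ and $\mu_l$ divides $b$ in $R$. Composing with scalars on either side preserves $\varphi^j$-linearity, so $afb$ has the required form. \qed

\subsection{Passage to the limit}
By a \emph{complete module} we mean a topological $A$-module $M$, with a semilinear action of an open subgroup of $G_K$, which is the inverse limit of a sequence of discrete smooth quotients $M/M_i$. It has \emph{finite level} if the $M/M_i$ can be taken of finite level.

\begin{cor}\label{limit}
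Let $f:M\to N$ be a continuous additive map of complete modules which commutes with an open subgroup, with $N$ of finite level. Let $0\neq\varpi\in\m^\flat$. Then
\[
[\varpi]f[\varpi]=\sum_{j\in\Z}h_j,
\]
where the $h_j$ are continuous, $\varphi^j$-linear, and tend to $0$ uniformly as $|j|\to\infty$. If $[\varpi]$ is injective on $N$, the terms of any such series are determined by its sum.
\end{cor}

\begin{proof}
Write $[\varpi]=aa'$ with $a,a'\in\m$. For each $i$, the map $M\to N/N_i$ induced by $f$ factors through a smooth quotient of $M$. So Theorem \ref{main} writes $a'f[\varpi]$ modulo $N_i$ as a finite sum $\sum_jh_j^{(i)}$. By Lemma \ref{indep} the maps $ah_j^{(i)}$ do not depend on any choices. They are therefore compatible as $i$ varies, and we let $h_j$ be their limit. If a series of this type has sum zero, then Lemma \ref{indep} applied modulo each $N_i$ gives $[\varpi]h_j=0$.
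\end{proof}

\section{Endomorphisms of period rings}

We now specialize the results of \S4 to prove Theorems A and B.

\subsection{The ring $\OO_C/p^n$}
For $j\ge1$ we have $\theta(\varphi^{-j}\xi)=(\zeta_{p^j}-1)/(\zeta_{p^{j+1}}-1)$, so that
\begin{equation}\label{valxi}
\val(\theta(\varphi^{-j}\xi))=p^{-j}\le1/2 .
\end{equation}

\begin{proof}[Proof of Theorem A]
Since $\OO_C/p^n=A/(p^n,\xi)$, the modules $M$ and $N$ are smooth, and $N$ has finite level. Let $\varpi\in\m^\flat$ have valuation at most $1/2$, and put $c=\varpi^\sharp$. By Theorem \ref{main} we can write $cfc=\sum_jh_j$. For $x\in M$ let $x'=(p/c)x$. Then
\[
c\cdot pf(x)=cf(cx')=\sum_jh_j(x').
\]

If $j>0$, then $h_j(\varphi^{-j}(\xi)M)=\xi h_j(M)=0$. As $\val(p/c)\ge1/2$, it follows from \eqref{valxi} that $h_j(x')=0$.

If $j<0$, then $\varphi^j(\xi)h_j(M)=h_j(\xi M)=0$, so $ph_j=0$ by \eqref{valxi}. Hence $[\varpi^{p^j}]h_j(x')=h_j(px)=0$, and in particular $ch_j(x')=0$.

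We conclude that $c^2\cdot pf(x)=ch_0((p/c)x)$, which is $\OO_C$-linear in $x$. So for $t\in\OO_C$ the element $pf(tx)-t\,pf(x)$ is killed by elements of arbitrarily small positive valuation. Being finitely presented over a valuation ring, $N$ is a finite direct sum of quotients of $\OO_C$ by principal ideals. It therefore contains no nonzero element of this kind.
\end{proof}

\subsection{The tilt}
Recall that $(C^\flat)^{G_L}$ is the residue field of $L$. So the elements of $C^\flat$ with open stabilizer are those of $\overline{\F}_p$.

\begin{lem}\label{ball}
Let $U$ be $\m^\flat$ or $C^\flat$. An additive map $f:U\to C^\flat$ which commutes with an open subgroup and vanishes near $0$ is zero.
\end{lem}

\begin{proof}
The values of $f$ have open stabilizers, so they lie in $\overline{\F}_p$. By density, it suffices to show $f(x)=0$ for $x\in U\cap\E_L$, where $G_L$ commutes with $f$. The local field $\E_L$ has a totally ramified Artin-Schreier extension. So there are $b\in C^\flat$ and $\sigma\in H_L$ such that $\sigma$ acts trivially on $\overline{\F}_p$ and $\sigma(b)=b+1$. After replacing $b$ by $b^{1/p^j}$ with $j\gg0$ we have $bx\in U$. Then $f(x)=f((\sigma-1)(bx))=(\sigma-1)f(bx)=0$.
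\end{proof}

\begin{thm}\label{tilt}
(i) The continuous additive $G_K$-equivariant maps $\m^\flat\to C^\flat$ are the series $\sum_{j\gg-\infty}a_j\varphi^j$ with $a_j\in\kappa$. In particular $\End_{G_K}(\m^\flat)=\kappa((\varphi))$.

(ii) We have $\End_{G_K}(C^\flat)=\kappa[\varphi,\varphi^{-1}]$.
\end{thm}

\begin{proof}
(i) These series clearly define such maps. Conversely, given $f$, choose a nonzero principal ideal $M\subset\m^\flat$ with $f(M)\subset\OO_C^\flat$. A $\varphi^j$-linear map $M\to\OO_C^\flat$ has the form $x\mapsto cx^{p^j}$ with $c\in C^\flat$. So by Corollary \ref{limit} there are unique $a_j\in C^\flat$ such that $f(x)=\sum_ja_jx^{p^j}$, with uniform convergence, on $\varpi M$. By uniqueness the $a_j$ are fixed by $G_K$, so they lie in $\kappa$. Convergence then forces $a_j=0$ for $j\ll0$. The series now makes sense on $\m^\flat$, where it agrees with $f$ by Lemma \ref{ball}.

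(ii) Let $f\in\End_{G_K}(C^\flat)$, and write $f=\sum_ja_j\varphi^j$ on $\m^\flat$. By Lemma \ref{ball}, it is enough to prove that $a_j=0$ for $j\gg0$. Composing with a power of $\varphi$, we may assume $a_j=0$ for $j<0$. For $\sigma\in G_{K_0}$ the map $\sigma f\sigma^{-1}-f$ vanishes on $\m^\flat$, hence everywhere by the same lemma. So we may assume $K=K_0$.

Then $\E=\E_K=\kappa((\pi))$ with $\pi=\varepsilon-1$, and $\E=\bigoplus_{i=0}^{p-1}\varepsilon^i\varphi(\E)$. Let $\psi$ be the usual operator $\sum_i\varepsilon^i\varphi(x_i)\mapsto x_0$. It is continuous, commutes with $G_K$, preserves $\kappa[[\pi]]$, and satisfies $\psi(\varphi(y)z)=y\psi(z)$. Put $\Pi_j=(1-\varphi\psi)\psi^j$, and
\[
x=\varepsilon\pi^{-2p}\in\E^{\psi=0},\qquad x'=\mathrm{T}_K(f(x))\in\E,
\]
where $\mathrm{T}_K$ is taken modulo $p$. Choose $n$ such that $x_1=(\gamma_n-1)x$ lies in $\m^\flat$. Then $\psi(x_1)=0$ and
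\[
(\gamma_n-1)x'=\mathrm{T}_K(f(x_1))=\sum_{i\ge0}a_i\varphi^i(x_1).
\]
The operator $\Pi_j$ kills the terms with $i\ne j$ and sends the $j$-th term to $\varphi^{-j}(a_j)x_1$. Hence $\Pi_j(x')-\varphi^{-j}(a_j)x$ is fixed by $\gamma_n$, and so lies in $\kappa$. For $j\gg0$ we have $\psi^j(x')\in\pi^{-1}\kappa[[\pi]]$, so $\Pi_j(x')\in\pi^{-p}\kappa[[\pi]]$. As $x$ has a pole of order $2p$, we get $a_j=0$.
\end{proof}

\subsection{Annuli}
Let $I=[\alpha,\beta]$, where $\alpha\le\beta$ are positive rational numbers. Choose $\varpi_\alpha,\varpi_\beta\in\m^\flat$ with these valuations, and put $X=p/[\varpi_\alpha]$ and $Y=[\varpi_\beta]/p$. Let $A_I$ be the $p$-adic completion of $A[X,Y]$, and let $\B_I=A_I[1/p]$. In $\B_I$, each $[\varpi]$ with $0\ne\varpi\in\m^\flat$ is a topologically nilpotent unit. The ring $A[1/p,1/[\varpi]]$ is dense in $\B_I$ and in $\B=\varprojlim_I\B_I$. With this normalization $\B_{\dR}^+/\xi^m=(A/\xi^m)[1/p]$ is a quotient of $\B_{[1,1]}$.

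The $A$-algebra $A[X,Y]$ is presented by the two relations
\[
[\varpi_\alpha]X=p,\qquad XY=[\varpi_\beta/\varpi_\alpha].
\]
Indeed, $p$ is a nonzerodivisor in $A/[\varpi_\alpha]$, and $[\varpi_\beta/\varpi_\alpha]$ is a nonzerodivisor in $A[X]/X=A/p$. Thus $A_I/p^r$ is a finitely presented algebra over $A/(p^r,[\varpi_\beta]^r)$, and Example \ref{ex}.2 applies to it.

\begin{thm}\label{annuli}
Let $V$ be a Banach $\B_I$-module. Let $W$ be either a finite free $\B_{I'}$-module, or a $\B_{\dR}^+$-module of finite length, in which case we put $I'=[1,1]$. Suppose both have a continuous semilinear action of $G_K$. Then every continuous additive equivariant map $f:V\to W$ is uniquely a sum
\[
f=\sum_{j\,:\,p^jI\cap I'\ne\emptyset}f^{(j)}
\]
of continuous equivariant $\varphi^j$-linear maps $f^{(j)}$.
\end{thm}

\begin{proof}
Since $G_K$ is compact, it acts equicontinuously, so $V$ has an open bounded $G_K$-stable $A_I$-submodule $M$. This is a complete module, with quotients $M/p^r$. The space $W$ has an open bounded submodule $N$ isomorphic to $A_{I'}^d$ or to $\bigoplus_iA/\xi^{m_i}$. It is stable under an open subgroup, and has finite level by Example \ref{ex}. After scaling, $f(M)\subset N$.

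As $[\varpi]$ is invertible on $V$ and $W$, Corollary \ref{limit} writes $f$ uniquely as $\sum_{j\in\Z}f^{(j)}$, with $f^{(j)}$ continuous and $\varphi^j$-linear, tending to $0$ in the operator norm. By uniqueness each $f^{(j)}$ is equivariant.

Write $I'=[\alpha',\beta']$. Suppose $p^j\beta<\alpha'$. Then
\[
\varphi^j(Y)^{-1}=(p/[\varpi_{\alpha'}])\cdot[\varpi_{\alpha'}/\varpi_\beta^{p^j}]
\]
is topologically nilpotent in $\B_{I'}$, while $Y$ is power bounded in $\B_I$. Letting $i\to\infty$ in $f^{(j)}(x)=\varphi^j(Y)^{-i}f^{(j)}(Y^ix)$ gives $f^{(j)}=0$. If $p^j\alpha>\beta'$, the same argument applies with $X$ in place of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $I=I'$ and $\beta<p\alpha$, only $j=0$ occurs in Theorem \ref{annuli}. So $f$ is $A$-linear, and hence $\B_I$-linear by density. This proves $(ii)$.

The first half of $(i)$ is Theorem \ref{tilt}. For the second, let $f\in\End_{G_K}(\B)$. For each $I'$, the induced map $\B\to\B_{I'}$ extends continuously to some $\B_I$. By Theorem \ref{annuli} it is a finite sum $\sum_ja_j\varphi^j$, where $a_j=f^{(j)}(1)\in\B_{I'}^{G_K}$. By uniqueness the $a_j$ are compatible as $I'$ varies. So they lie in $\B^{G_K}$, which is $K_0$ (\cite[Chapter 10]{FF18}). Only finitely many are nonzero, since $K_0$ injects into each $\B_{I'}$.
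\end{proof}

\begin{rem}
Fontaine's theorem for $\B_{\dR}^+$-representations is the case of Theorem \ref{annuli} in which $I=I'=[1,1]$ and both modules have finite length.
\end{rem}

\section{Recovering a $p$-adic field from $\OO_{\overline K}/p$}

In this section we prove Theorem C. Theorem A says nothing when $n=1$, so we go back to Theorem \ref{main}.

Write $O=\OO_{\overline K}/p=\OO_C/p$. It is the quotient of $\OO_C^\flat$ by the elements of valuation at least $1$. In this section $s$ and $t$ denote rational numbers in $[0,1]$, and $\fa_s\subset O$ is the ideal of elements of valuation at least $s$. These are exactly the principal ideals of $O$. For $0<s<1$ put
\[
s^+=\min\big(ps,\ 1-(1-s)/p\big),
\]
so that $s<s^+<1$. Let $\mathcal{D}$ be the ring of smooth additive endomorphisms of $O$. It contains the scalars, and $G_K$ acts on it by conjugation. The point is that $\mathcal{D}$ depends only on the additive Galois module $O$.

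\begin{prop}\label{D}
(i) If $0<s<t<s^+$, then $\mathcal{D}$ preserves $\fa_s$ and $\fa_t$, and its image in $\End(\fa_s/\fa_t)$ is the ring of scalars $O/\fa_{t-s}$.

(ii) For every $x\in O$ we have $\mathcal{D}x=Ox$.
\end{prop}

\begin{proof}
Let $f\in\mathcal{D}$. It suffices to find $c\in\OO_C^\flat$ such that $f(x)\equiv cx$ modulo $\fa_t$ for all $x\in\fa_s$. Indeed, varying $s$, this shows that $f$ preserves all principal ideals, and both assertions follow.

Let $\varpi\in\m^\flat$ have valuation $\delta<s$. By Theorem \ref{main}, there are $c_j\in\OO_C^\flat$, lifting the $h_j(1)$, such that
\[
\varpi f(\varpi y)=\sum_jc_jy^{p^j}\quad\text{in }O,\text{ for all }y\in\OO_C^\flat .
\]
For $j<0$ we have $\val(c_j)\ge1-p^j$, because $h_j(y)=0$ when $\val(y)=1$. So if $\val(y)\ge s-\delta$, every term with $j\ne0$ has valuation at least $(s-\delta)^+$. Put $c=c_0/\varpi^2\in C^\flat$. For $x\in\fa_s$, and any lifts of $x$ and $f(x)$ to $\OO_C^\flat$, we find
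\[
\val(f(x)-cx)\ge(s-\delta)^+-\delta .
\]
The right hand side is at least $t$ once $\delta$ is small. For such $\delta$, the class of $c$ modulo elements of valuation at least $t-s$ is determined by $f$. Since $\val(c)\ge-2\delta$ and $\delta$ can be taken arbitrarily small, $c\in\OO_C^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem C]
One direction is clear. For the other, let $\lambda:O\to O'$ be an additive $\Phi$-equivariant isomorphism, where primes denote the objects attached to $K'$. Conjugation by $\lambda$ is an equivariant ring isomorphism $\mathcal{D}\cong\mathcal{D}'$. By Proposition \ref{D}(ii), $\lambda$ induces a bijection on principal ideals. So $\lambda(\fa_s)=\fa'_{e(s)}$ for an increasing bijection $e$ of $\Q\cap[0,1]$.

Fix $0<s<1$, and choose $t>s$ so close to $s$ that $t<s^+$ and $e(t)<e(s)^+$. Proposition \ref{D}(i) then gives an equivariant isomorphism of \emph{rings}
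\[
O/\fa_{t-s}\cong O'/\fa'_{e(t)-e(s)} .
\]
Taking inverse limits along Frobenius, we obtain an equivariant isomorphism of topological rings $\OO_C^\flat\cong\OO_{C'}^\flat$. Passing to Witt vectors and composing with Fontaine's map for $C'$, we get a continuous equivariant surjection $\theta':A\to\OO_{C'}$.

It remains to see that $\theta'$ is $\theta$ up to Frobenius. This is the observation of Fargues and Fontaine that the curve has only one Galois fixed closed point (\cite[Proposition 10.1.1]{FF18}); here is a direct argument. Let $\eta=\theta'(q)$. It is a principal unit, and $\Phi(g)\eta=\eta^{\chi(g)}$ for $g\in G_K$. The isomorphism $\Phi$ preserves the cyclotomic character (\cite[Proposition 1.1]{Mo97}), and $C'(-1)^{G_{K'}}=0$ by \cite{Ta67}. Hence $\log\eta=0$, that is, $\theta'(\mu_k)=0$ for $k\gg0$. The $\theta'(\mu_k)$ are not all zero, since the image of $\varepsilon$ in $\OO_{C'}^\flat$ is not $1$. So there is $k$ with $\theta'(\mu_k)=0\ne\theta'(\mu_{k-1})$, and then $\theta'\circ\varphi^k$ kills $\xi$.

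Thus $\theta'\circ\varphi^k$ induces an equivariant surjection of rings $\OO_C\to\OO_{C'}$. It is injective, because every nonzero ideal of $\OO_C$ contains a power of $p$. Inverting $p$ and passing to the elements algebraic over $\Q_p$ gives a $\Phi$-equivariant isomorphism $\overline K\cong\overline K'$. On invariants it takes $K$ to $K'$.
\end{proof}

\begin{question}
The proof uses that $\lambda$ is bijective in order to transport $\mathcal{D}$. Is $\Phi$ geometric as soon as there is a nonzero additive $\Phi$-equivariant map from the maximal ideal of $O$ to $O'$?
\end{question}

\section{Extensions}

One may ask whether the Galois action also remembers extensions. Fontaine's almost $C$-representations form a full abelian subcategory of the Banach representations of $G_K$, in which all $\mathrm{Ext}$ groups are finite dimensional (\cite{Fo03}). We conclude by showing that the answer is negative already for $C$.

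\begin{prop}
The space of extensions of $C$ by $C$ as Banach representations of $G_K$ is infinite dimensional. In particular, almost $C$-representations are not stable under extensions.
\end{prop}

\begin{proof}
Let $\ell:G_K\to\Z_p$ be a surjective multiple of $\log\chi$, let $H$ be its kernel, and choose $\gamma$ with $\ell(\gamma)=1$. Let $u:C\to C$ be continuous, $\Q_p$-linear and $H$-equivariant. For $m\ge0$ put $c_u(m)=\sum_{0\le i<m}\gamma^iu\gamma^{-i}$. For each $x\in C$ the function $i\mapsto\gamma^iu\gamma^{-i}(x)$ extends continuously to $G_K/H=\Z_p$. By Mahler's theorem so does its indefinite sum $m\mapsto c_u(m)(x)$, and $\|c_u(m)\|\le\|u\|$. Hence the formula
\[
g(x,y)=\big(gx+c_u(\ell(g))(gy),\ gy\big)
\]
defines an extension $E_u$ of $C$ by $C$, whose class is linear in $u$.

Let $L/K$ be finite Galois, and suppose $u$ restricts to a $K[G_K]$-linear map $v:L\to L$. If $y\mapsto(\sigma(y),y)$ is an equivariant splitting of $E_u$, then $(g-1)\sigma(y)=-\ell(g)v(y)$ for $y\in L$ and $g\in G_L$. Since $\ell$ is nonzero in $\mathrm{H}^1(G_L,C)$ by \cite{Ta67}, this forces $v=0$. The maps $v$ form a $K$-vector space of dimension $[L:K]$, by the normal basis theorem. So it suffices to show that each of them extends to some $u$.

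Choose open normal subgroups $H=H^{(0)}\supset H^{(1)}\supset\cdots$ of $H$ with trivial intersection. By Tate's almost purity theorem (\cite[\S3.2]{Ta67}) there are $\alpha_n\in C^{H^{(n)}}$ with $\val(\alpha_n)\ge-2^{-n}$ and $\sum_{h\in H^{(n-1)}/H^{(n)}}h(\alpha_n)=1$. Then $\nu(hH^{(n)})=h(\alpha_1\cdots\alpha_n)$ defines a bounded $C$-valued measure on $H$ of total mass $1$, with $\nu(hU)=h(\nu(U))$. Take any continuous $\Q_p$-linear extension $u_0:C\to C$ of $v$, and set
\[
u(x)=\int_Hh\,u_0(h^{-1}x)\,d\nu(h).
\]
This map is continuous and $H$-equivariant, and it agrees with $v$ on $L$.
\end{proof}

\begin{rem}
The proof produces many continuous $H$-equivariant endomorphisms of $C$ which are not $C$-linear. So equivariance for $H$ does not suffice in Theorem A, any more than equivariance for the cyclotomic quotient does. Both are used in Proposition \ref{key}.
\end{rem}

\begin{thebibliography}{BR22}

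\bibitem[AL]{AL} J. Ansch\"utz and A.-C. Le Bras, \emph{A Fourier transform for Banach-Colmez spaces}, arXiv:2111.11116.

\bibitem[BC08]{BC08} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).

\bibitem[BR22]{BR22} L. Berger and S. Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue 5 (2022).

\bibitem[CC98]{CC98} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).

\bibitem[Co08]{Co08} P. Colmez, \emph{Espaces Vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque 319 (2008).

\bibitem[CN]{CN} P. Colmez and W. Nizio{\l}, \emph{On the cohomology of $p$-adic analytic spaces, II: the $C_{\mathrm{st}}$-conjecture}, arXiv:2108.12785.

\bibitem[FF18]{FF18} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

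\bibitem[Fo90]{Fo90} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[Fo03]{Fo03} J.-M. Fontaine, \emph{Presque $C_p$-repr\'esentations}, Doc. Math., Extra Volume: Kazuya Kato's Fiftieth Birthday (2003), 285--385.

\bibitem[Fo20]{Fo20} J.-M. Fontaine, \emph{Almost $\mathbf{C}_p$ Galois representations and vector bundles}, Tunis. J. Math. 2 (2020).

\bibitem[He98]{He98} L. Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France 126 (1998).

\bibitem[Ho13]{Ho13} Y. Hoshi, \emph{A note on the geometricity of open homomorphisms between the absolute Galois groups of $p$-adic local fields}, Kodai Math. J. 36 (2013).

\bibitem[JR79]{JR79} M. Jarden and J. Ritter, \emph{On the characterization of local fields by their absolute Galois groups}, J. Number Theory 11 (1979).

\bibitem[Mo97]{Mo97} S. Mochizuki, \emph{A version of the Grothendieck conjecture for $p$-adic local fields}, Internat. J. Math. 8 (1997).

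\bibitem[Ta67]{Ta67} J. Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Wi83]{Wi83} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\end{thebibliography}
\end{document}
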